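\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{obs}{Observation}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\nc}{{\rm NTC}}
\newcommand{\nlm}{{\rm nlm}}

\begin{document}

\title[Theta Graphs after Milnor and M\"obius]
{Unknotting Theta Graphs after Milnor and M\"obius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gulliver and Yamada showed that a theta graph in $\R^3$ has net total
curvature at least $3\pi$, that equality characterizes a convex plane
curve with a chord, and that the graph is unknotted if its curvature
is less than $4\pi$. We give a short proof of this theorem, and of the
Crofton-type formula behind it, which applies directly to continuous
embeddings. It uses neither tangent vectors nor a tameness theorem.
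The graph is flattened in the three-sphere by a family of M\"obius
transformations, followed by one twist about a circle.
\end{abstract}

\maketitle

\section{INTRODUCTION: CURVATURE OF A THETA GRAPH}

A Jordan curve in $\R^3$ has total curvature at least $2\pi$, with
equality only for convex plane curves \cite{Fen}, and it cannot be
knotted unless its total curvature exceeds $4\pi$ \cite{Fa}, \cite{M}.
Milnor's approach rests on one formula: total curvature is $2\pi$ times
the average, over all directions, of the number of local maxima of the
height function. Below $4\pi$, some height function has a single
maximum, and the curve consists of two monotone arcs.

Gulliver and Yamada \cite{GY2}, \cite{GY} extended Milnor's formula to
finite graphs by introducing the {\em net total curvature} $\nc$. Their
main application \cite[Theorem 7]{GY} concerns a {\em theta graph}
$\Gamma$, which has two vertices joined by three edges. For every
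continuous embedding, $\nc(\Gamma)\geq3\pi$; equality holds exactly for
a convex plane curve with a straight chord; and if $\nc(\Gamma)<4\pi$,
then $\Gamma$ is isotopic to the planar theta graph. Their proof begins
with piecewise $C^2$ graphs. The lower bound comes from a computation
for complete bipartite graphs, and the isotopy from a continuation
argument for points moving in a plane. To reach continuous graphs, they
prove that finite curvature gives one-sided tangents, and then that it
makes the graph isotopic to an inscribed polygon.

The key idea of the present proof is to replace the level planes of the
height function by level {\em spheres}. If $\nc(\Gamma)<4\pi$, then in
some direction $\Gamma$ is a cycle made of two monotone arcs, plus a
monotone third edge. On each level sphere, a M\"obius transformation
sends the two points of the cycle to $0$ and $\infty$. A twist about
$0$ and $\infty$ then makes the third point real. The angle of the twist
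may be unbounded near the cycle, since the circles being rotated shrink
to points there. Thus the vertices need no separate treatment, even when
two edges wind around each other infinitely often.

Several ingredients come from earlier work. Passing from polygons to
curves by monotone convergence is Milnor's method (see also \cite{Su}).
Our count over the three cycles is a case of the doubling principle of
\cite[Proposition 7]{GY}. Taniyama \cite{T} proved a similar theorem for
polygonal theta graphs, with a different total curvature. Nicolaescu
\cite{N} studied curvature and knotting of semialgebraic graphs by
stratified Morse theory, and treated the equality case by Banchoff's
two-piece property, which also underlies Lemma \ref{convex}. For tame
graphs, Proposition \ref{untwist} expresses the familiar fact that a
vertex absorbs braiding; compare \cite{Go}, \cite{CP}. Denne and
Sullivan \cite{DS} proved tameness by combing strands across concentric
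spheres. M\"obius normalization is a standard device for braids on the
sphere (for these braids, see \cite{FV}), as is rotating an arc into a
page of an open book. Our contribution is to combine these last two
devices so that the regularity theory, the reduction to polygons and
the continuation argument all become unnecessary.

Section \ref{defs} recalls the definitions. In section \ref{crofton} we
prove the Crofton-type formula for all continuous graphs, and in section
\ref{twist} we construct the isotopy. The theorem of Gulliver and Yamada
follows in section \ref{main}, as Theorem \ref{thetathm}. No result of
\cite{GY} is used in the proofs.

\section{DEFINITIONS OF CURVATURE AND MULTIPLICITY}\label{defs}

Let $\Gamma$ be a finite graph, continuously embedded in $\R^3$. For
$e\in S^2$, the {\em height} is $h=\langle e,\cdot\rangle$. Local
extrema need not be strict. Suppose $h$ has only finitely many local
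extrema inside the edges. Together with the vertices, they cut $\Gamma$
into arcs on which $h$ is strictly monotone. Let $d^+(e,q)$ and
$d^-(e,q)$ be the numbers of branches of $\Gamma$ which leave a point
$q$ upward and downward, respectively.

\begin{defi}
The {\em multiplicity} of $\Gamma$ at $e$ is the finite sum
$$
\mu_\Gamma(e)=\sum_{q\in\Gamma}[\nlm(e,q)]^+,\qquad
\nlm(e,q)=\tfrac12\big(d^-(e,q)-d^+(e,q)\big).
$$
If $h$ has infinitely many local extrema inside the edges, we set
$\mu_\Gamma(e)=\infty$.
\end{defi}

In \cite{GY}, $\nlm(e,q)$ is introduced as half the difference between
the numbers of maxima and minima at $q$ along a traversal of the doubled
graph. This is the same number, because every other passage through $q$
uses one upward and one downward branch. For a Jordan curve, the
multiplicity is the number of local maxima.

Let $V\subset\Gamma$ be a finite set containing the vertices and an
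interior point of each loop. Replacing each arc of $\Gamma\setminus V$
by the segment with the same ends gives an {\em inscribed polygon} $P$.
We regard $P$ as a mapping of the graph, so that accidental crossings
are not vertices (see Remark \ref{embedded}).

\begin{defi}[\cite{GY}]
The {\em net total curvature} of an inscribed polygon $P$ is
\begin{equation}\label{poly}
\nc(P)=\sum_{q\in V}\frac14\int_{S^2}\big[d_P^-(e,q)-d_P^+(e,q)\big]^+dA(e)
=\frac12\int_{S^2}\mu_P\,dA,
\end{equation}
and $\nc(\Gamma)$ is the supremum of $\nc(P)$ over all inscribed polygons.
\end{defi}

Isotopies are always ambient and start at the identity. By the planar
Schoenflies theorem, the theta graphs which lie in planes form a single
isotopy class in $\R^3$, that of a circle with a diameter. We call this
class {\em the planar theta graph}.

\section{CROFTON-TYPE FORMULA FOR CONTINUOUS GRAPHS}\label{crofton}

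The following is the representation formula of
\cite[Theorems 1 and 2]{GY}. (The factor $\frac14$ in the statement of
Theorem 2 there is a misprint for $\frac12$.)

\begin{thm}\label{muthm}
For every continuous finite graph $\Gamma\subset\R^3$,
$$\nc(\Gamma)=\frac12\int_{S^2}\mu_\Gamma(e)\,dA(e).$$
\end{thm}

\begin{proof}
Let $P_1,P_2,\dots$ be inscribed polygons whose vertex sets $V_k$
increase, one point at a time, to a dense subset $D$ of $\Gamma$.
Discarding countably many great circles of directions $e$, we may assume
that $h$ is injective on $D$, and hence is constant on no arc of
$\Gamma$. We claim that $\mu_k:=\mu_{P_k}(e)$ increases to
$\mu_\Gamma(e)$.

Every segment of $P_k$ is counted once in $d^+$ and once in $d^-$, so
$$4\mu_k=\sum_{q\in V_k}|d^-(e,q)-d^+(e,q)|.$$
Insert a new point between two neighbors. If its height is between
theirs, the sum is unchanged. Otherwise the new point contributes $2$,
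and only one old term changes, by at most $2$. Thus $\mu_{k+1}\geq\mu_k$.

If $\mu_\Gamma(e)$ is finite, then for large $k$ the set $V_k$ has two
points inside each of the monotone arcs of $\Gamma$. Then $P_k$ has the
same $d^\pm$ as $\Gamma$ at every vertex of $\Gamma$, and the same
numbers of maxima and minima inside every edge. So
$\mu_k=\mu_\Gamma(e)$. If $\mu_\Gamma(e)=\infty$, choose $N$ local
extrema inside the edges, in disjoint small arcs. Each of these arcs
contains three points of $D$ of which the middle one is the highest or
the lowest. For large $k$, each arc therefore contains an extremum of
$P_k$, and $\mu_k\geq N/2$. This proves the claim.

By \eqref{poly} and monotone convergence, $\nc(P_k)$ increases to
$\frac12\int\mu_\Gamma\,dA$. Since $P_1$ was arbitrary, this limit is
$\nc(\Gamma)$.
\end{proof}

For a piecewise $C^2$ graph, the chords at each vertex converge to the
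tangents, and the sum of the exterior angles along each edge converges to
the integral of its curvature \cite{M}. So $\lim\nc(P_k)$ is also the
quantity used in \cite{GY} to define $\nc$ for such graphs.

\begin{rem}\label{embedded}
A reader who admits only embedded polygons obtains the same supremum,
because $V$ can always be enlarged to make $P$ embedded (compare
\cite{BG} for curves). Surround the points of $V$ by small disjoint
closed balls, each meeting only the arcs which end at its center. On the
arc from $u$ to $v$, let $x_0$ be the last point in the ball about $u$,
and $y$ the first later point in the ball about $v$. Let $x_{j+1}$ be the
last point of the subarc $x_0y$ within distance $\varepsilon$ of $x_j$,
stopping at $y$. These subarcs are disjoint and avoid the open balls, so
for small $\varepsilon$ the polygonal paths $ux_0x_1\cdots yv$ meet one
another only at their ends. Within one path, nonadjacent segments
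$[p,p']$, $[q,q']$, in this order, satisfy $|p-q|>|p-p'|$ and
$|p'-q'|>|q-q'|$, so they are disjoint by the triangle inequality.
Adjacent segments do not overlap, since the distance between their outer
ends exceeds the length of each.
\end{rem}

\section{UNTWISTING IN THE THREE-SPHERE}\label{twist}

The result of this section makes no assumption on curvature or
smoothness.

\begin{pro}\label{untwist}
Let $\Gamma\subset\R^3$ be a continuous theta graph, consisting of a
cycle $C$ and a third edge $E$. Suppose that some height function has
exactly one local maximum and one local minimum on $C$, and is strictly
monotone on $E$. Then $\Gamma$ is isotopic in $\R^3$ to the planar theta
graph.
\end{pro}

\begin{proof}
Choose coordinates $(z,t)\in\C\times\R$ so that $t$ is the height,
scaled to range over $[-1,1]$ on $C$. Then $C$ is the union of the graphs
of two continuous functions $a,b:[-1,1]\to\C$, which agree only at
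$\pm1$. The edge $E$ is the graph of a continuous function $c$ on a
subinterval $[t_0,t_1]$, and $c(t)\in\{a(t),b(t)\}$ exactly when $t=t_0$
or $t=t_1$.

{\bf (1) Level spheres.} We first move $\Gamma$ into the closed unit
ball without changing heights. Extend $a$ continuously to $\R$. After the
isotopy $(z,t)\mapsto(z-s\,a(t),t)$, $0\leq s\leq1$, we may assume $a=0$.
The functions
$$R(t)=\max\{|z|:(z,t)\in\Gamma\},\qquad r(t)=\sqrt{1-t^2}$$
are continuous, positive on $(-1,1)$, and zero at $\pm1$. In the plane at
height $t\in(-1,1)$, rescale the disk of radius $R$ to radius
$(1-s)R+sr$, and translate the rest of each ray from the origin to match.
No point moves farther than $|R(t)-r(t)|$, so this isotopy extends by the
identity on $|t|\geq1$. It carries $\Gamma$ into the ball.

Now let $S^3=\R^3\cup\{\infty\}$ and $\widehat\C=\C\cup\{\infty\}$. Give a
point $(z,t)$ of the ball, other than the poles $(0,\pm1)$, the new
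coordinates $[\zeta,t]$ with $\zeta=z/r(t)$. Give its image under
inversion in the unit sphere the coordinates $[1/\bar\zeta,t]$. This
identifies $S^3$ minus the poles with $\widehat\C\times(-1,1)$. The level
spheres $\widehat\C\times\{t\}$ shrink to the poles as $t\to\pm1$. Hence
{\em any isotopy of $\widehat\C\times(-1,1)$ which preserves $t$ extends
to $S^3$}. The poles and the points with $\zeta\in\R\cup\{\infty\}$ form
the round sphere $\Pi=\{{\rm Im}\,z=0\}\cup\{\infty\}$. From now on,
$a(t)$, $b(t)$, $c(t)$ denote the $\zeta$-coordinates of the three arcs,
for $|t|<1$.

{\bf (2) Straightening the cycle.} The transformations
$$M_t(\zeta)=\frac{\zeta-a(t)}{\zeta-b(t)},\qquad -1<t<1,$$
form a path in the M\"obius group. The group is path connected and the
interval is contractible, so this path is homotopic to the constant path
at the identity. The homotopy is an isotopy ending with
$[\zeta,t]\mapsto[M_t(\zeta),t]$. After it, $C$ consists of the poles and
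the two arcs $\zeta=0$, $\zeta=\infty$; in particular $C\subset\Pi$. The
interior of $E$ is given by
$$\zeta=M_t(c(t))=\rho(t)e^{i\varphi(t)},\qquad t_0<t<t_1,$$
with $\rho>0$ and $\varphi$ continuous.

{\bf (3) Twisting the third edge.} At each end of $(t_0,t_1)$, either
$t\to\pm1$, or $\rho(t)\to0$, or $\rho(t)\to\infty$. So the curve
$\{(\rho(t),t):t_0<t<t_1\}$ is a closed subset of the open strip
$(0,\infty)\times(-1,1)$. By the Tietze extension theorem, there is a
continuous real function $\Theta$ on the strip with
$\Theta(\rho(t),t)=\varphi(t)$. Consider the maps
$$[\zeta,t]\longmapsto\big[\zeta\,e^{-is\Theta(|\zeta|,t)},\,t\big],
\qquad 0\leq s\leq1,$$
extended by the identity at $\zeta=0,\infty$. Because they preserve
$|\zeta|$ and $t$, they are continuous there as well, jointly with $s$.
Their inverses are obtained by changing the sign of $s$. This isotopy
fixes $C$ and carries the interior of $E$ to $\zeta=\rho(t)$, which lies
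in $\Pi$.

{\bf (4) Return to $\R^3$.} Steps (2) and (3) give an isotopy $H_s$ of
$S^3$ with $H_1(\Gamma)\subset\Pi$. The complement of $H_1(\Gamma)$ is
connected and meets $\Pi$. We may therefore prolong the isotopy, without
moving the graph, so that also $H_1(\infty)\in\Pi$. Identify $S^3$ with
the unit quaternions by stereographic projection, with $\infty$ as the
identity element. The isotopy $x\mapsto H_s(x)H_s(\infty)^{-1}$ fixes
$\infty$, so it is an isotopy of $\R^3$. It carries $\Gamma$ into a
rotated copy of $\Pi$ passing through $\infty$, that is, into a plane.
\end{proof}

The next observation, which is not needed for the proof, explains the use
of spheres.

\begin{obs}
Under the hypotheses of Proposition \ref{untwist}, there may be no
height-preserving homeomorphism of $\R^3$ which carries $\Gamma$ into a
plane.
\end{obs}

For an example, let $C$ be a polygon which meets the slab
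$|t|\leq\frac12$ in two vertical segments $A$ and $B$. Let $E$ be a
polygonal arc rising from the bottom of $A$ to its top, winding once
around $B$. The loop $A\cup E$ is not contractible in the slab minus $B$.
If the graph lay in a plane, this loop would bound a flat disk in the
slab disjoint from $B$.

Horizontal compression of this example makes $\mu_\Gamma$ tend boundedly
to $\frac32$ almost everywhere, so that $\nc$ tends to $3\pi$. The isotopy
in part (3) of the proof of \cite[Theorem 7]{GY} is taken to preserve the
horizontal planes, so that step needs a further argument for such graphs.
In our construction, the loop escapes through the outer halves of the
level spheres.

\section{FENCHEL AND F\'ARY-MILNOR THEOREMS FOR THETA GRAPHS}\label{main}

We include a proof of the classical equality case for curves, since we
need it without smoothness.

\begin{lem}\label{convex}
A Jordan curve $K\subset\R^3$ has $\mu_K=1$ almost everywhere if and only
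if it is a convex plane curve.
\end{lem}

\begin{proof}
On a convex plane curve, a height function which is constant on no arc has
just one local maximum. Conversely, suppose $\mu_K=1$ almost everywhere,
and let $x_1,x_2,x_3,x_4$ lie in cyclic order on $K$. The diagonals
$[x_1,x_3]$ and $[x_2,x_4]$ must meet. Otherwise, for an open set of
directions, the first would lie strictly above the second, and $K$ would
have two local maxima. In particular, $K$ lies in a plane.

Let $y$ be a boundary point of the convex hull of $K$ in that plane, and
$\ell$ a support line at $y$. If $y\notin K$, then $y$ lies between two
points $x_1,x_3\in K\cap\ell$. Since diagonals meet, one of the two arcs of
$K$ from $x_1$ to $x_3$ lies in $\ell$. That arc contains $y$, a
contradiction. So $K$ contains the Jordan curve bounding its hull, and
hence equals it.
\end{proof}

\begin{thm}[Gulliver--Yamada]\label{thetathm}
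Let $\Gamma\subset\R^3$ be a continuously embedded theta graph. Then
$\nc(\Gamma)\geq3\pi$, with equality if and only if $\Gamma$ is a convex
plane curve together with a straight chord. If $\nc(\Gamma)<4\pi$, then
$\Gamma$ is isotopic in $\R^3$ to the planar theta graph.
\end{thm}

\begin{proof}
Let $C_1,C_2,C_3$ be the three cycles of $\Gamma$. In every direction,
\begin{equation}\label{cycles}
2\mu_\Gamma=\mu_{C_1}+\mu_{C_2}+\mu_{C_3}.
\end{equation}
Indeed, both sides are infinite if some edge has infinitely many extrema.
Otherwise, a local maximum inside an edge contributes $2$ to each side,
and a vertex with $d^-=0,1,2,3$ contributes $0,0,1,3$, respectively, to
each side.

{\bf (1) The lower bound.} Each $\mu_{C_i}$ is at least $1$. Hence
$\mu_\Gamma\geq\frac32$, and Theorem \ref{muthm} gives
$\nc(\Gamma)\geq3\pi$.

{\bf (2) Equality.} By \eqref{cycles} and Lemma \ref{convex},
$\nc(\Gamma)=3\pi$ exactly when all three cycles are convex plane curves.
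This holds for a convex curve with a chord. Conversely, suppose it holds.
Two edges which are not straight then lie in opposite half-planes bounded
by the line through the two vertices. Three half-planes cannot be pairwise
opposite, so some edge is straight. It is a chord of the convex curve
formed by the other two.

{\bf (3) Isotopy.} If $\nc(\Gamma)<4\pi$, then Theorem \ref{muthm} gives a
direction with $\mu_\Gamma<2$. By \eqref{cycles}, in this direction every
cycle has exactly one local maximum, and so exactly one local minimum.
Choose a cycle $C$ containing a highest point $p^+$ and a lowest point
$p^-$ of $\Gamma$, and let $E$ be the remaining edge. A local maximum
inside $E$ would be a second local maximum on a cycle containing $E$ and
$p^+$. A local minimum is excluded in the same way, using $p^-$. Thus the
height is strictly monotone on $E$, and Proposition \ref{untwist} completes
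the proof.
\end{proof}

\end{document}
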